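\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Spreadness at many scales, and an application to ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confirming a conjecture of Erd\H{o}s, Sudakov \cite{Sud11} proved that every graph with $m$ edges and no isolated vertices has Ramsey number $2^{O(\sqrt m)}$. Whether the same holds for vertex-ordered graphs is an open problem. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW24} proved it up to a factor of $(\log\log m)^{3/2}$ in the exponent.

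We reduce this factor to $2^{O(\log^* m)}$, which grows more slowly than any fixed iterate of the logarithm. We do not remove it entirely. The proof involves a trade-off between size and density resembling the one that Kelley and Lyu \cite{KL25} introduced for sifting. We ask for spreadness at a sequence of scales, with weaker density bounds on smaller sets, and we charge every failure of spreadness to a potential that then drops by a constant factor. The result is a robust one: the monochromatic copy can be built even while an adversary forbids many host vertices at each step.
\end{abstract}

\section{Introduction}

Many recent quantitative results in combinatorics rest on a dichotomy. Either an object is \emph{spread}, and so behaves somewhat like a random one, or its density changes noticeably on a large piece, to which we may pass. This dichotomy drives the work of Kelley and Meka on arithmetic progressions \cite{KM23} and its graph-theoretic counterpart \cite{KLM24}. Kelley and Lyu \cite{KL25} observed that it is wasteful to run it at a single scale and pay the worst-case price in every round. Their notion of spreadness places weaker demands on smaller rectangles, and their analysis weighs each loss in size against the progress it buys.

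Graph Ramsey theory has its own version of the dichotomy, the greedy embedding method of Graham, R\"odl and Ruci\'nski \cite{GRR00}, and it suffers from the same waste. Our argument there involves a similar trade-off.

An \emph{ordered graph} is a graph with a linear order on its vertices. The \emph{ordered Ramsey number} $r_<(H_1,H_2)$ is the least $N$ such that every coloring of the pairs of $[N]$ with colors $1$ and $2$ contains, for some $i$, an order-preserving copy of $H_i$ in color $i$. We write $r_<(H)=r_<(H,H)$. The systematic study of these numbers began in \cite{CFLS17,BCKK20}. They can be far larger than ordinary Ramsey numbers, and are superpolynomial even for some matchings.

How large can $r_<(H)$ be if $H$ has $m$ edges and no isolated vertices? Cliques give the lower bound $2^{\Omega(\sqrt m)}$ \cite{Erd47}. Without the order, Alon, Krivelevich and Sudakov \cite{AKS03} proved an upper bound of $2^{O(\sqrt m\log m)}$, and Sudakov \cite{Sud11} proved the optimal $2^{O(\sqrt m)}$. With the order, results of Conlon, Fox, Lee and Sudakov \cite{CFLS17} give $2^{O(\sqrt m\log^2 m)}$. The best bound we know of is due to Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW24}:\footnote{There has been much recent progress on neighboring questions. Dragani\'c and Sudakov \cite{DS26} proved the optimal bound $2^{O(\Delta)}n$ for unordered graphs of maximum degree $\Delta$. Chen and Lin \cite{CL26} proved $2^{O(d^2)}n$ for unordered $d$-degenerate graphs. Balko and Grinerov\'a \cite{BG26} gave general bounds for ordered graphs with many colors. We do not use these results.}
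\[
r_<(H)\le 2^{O(\sqrt m\,(\log\log m)^{3/2})}.
\]
We replace the factor $(\log\log m)^{3/2}$ by $2^{O(\log^*m)}$. Throughout, logarithms are to base $2$. We set $\Lambda_0=1$ and $\Lambda_j=2^{\Lambda_{j-1}}$, and $\log^*x$ is the least $j$ with $\Lambda_j\ge x$.

\paragraph{Robust Embeddings.}
Our proof builds the copy of $H$ in pieces, and each piece must leave room for the later ones. So we need more than the existence of a copy. A \emph{colored set} is a finite linearly ordered set whose pairs are colored $1$ or $2$.

\begin{definition}[Embedding Game]\label{def:game}
Let $H$ be an ordered graph, $U$ a colored set, $i$ a color and $w\ge0$ a real number. Two players, Builder and Blocker, construct a map $\phi:V(H)\to U$. In each round,
\begin{itemize}
\item Builder names a vertex $v$ that has not yet been placed,
\item Blocker names a set $F\subseteq U$ with $|F|\le w$, and
\item Builder chooses $\phi(v)\in U\setminus F$, and loses if this is impossible.
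\end{itemize}
Builder wins if the final map is strictly increasing and sends every edge to a pair of color $i$. If Builder has a winning strategy, we say that $H$ is \emph{$w$-embeddable} in $U$ in color $i$.
\end{definition}

Our main result says that Builder wins in one of the two colors, even when Blocker may forbid a fixed proportion of the host in every round.

\begin{theorem}[Robust Ramsey Theorem]\label{thm:robust}
For $i=1,2$, let $H_i$ be an ordered graph with $n_i\ge1$ vertices and $m_i\ge n_i/2$ edges. Put
\[
\kappa:=\max_{i}\frac{n_i}{\sqrt{m_i}},\qquad
\log R:=64\cdot32^{\log^*\kappa}\cdot(m_1m_2)^{1/4}.
\]
Then for every colored set $U$ with $|U|\ge R$, there is an $i$ such that $H_i$ is $(|U|/R)$-embeddable in $U$ in color $i$.
\end{theorem}

\paragraph{Ordered Ramsey Numbers of Graphs with Few Edges.}
The bound on ordered Ramsey numbers follows at once.

\begin{theorem}\label{thm:main}
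Every ordered graph $H$ with $m\ge1$ edges and no isolated vertices satisfies
\[
r_<(H)\le 2^{\,32^{\log^*m+3}\sqrt m}.
\]
More generally, in the setting of Theorem~\ref{thm:robust},
\[
\log r_<(H_1,H_2)\le 65\cdot32^{\log^*\kappa}\cdot(m_1m_2)^{1/4}.
\]
\end{theorem}

The second statement shows that the loss depends only on the density. If $H$ has $n$ vertices and $\delta n^2\ge n/2$ edges, then
\[
\log r_<(H)\le \sqrt\delta\,n\cdot2^{O(\log^*(1/\delta))}.
\]
For comparison, the bound $2^{O(d\log^2(2n/d))}$ for $d$-degenerate ordered graphs \cite{CFLS17} gives a factor of $\log^2(1/\delta)$ here.

\paragraph*{A pseudorandomness perspective.}
A coloring is spread if both colors have density at least $p$ between any two sets of size at least $z$. If $p$ is a constant, then $z=2^{-O(\sqrt m)}N$ is enough to embed $H$ greedily. However, when this condition fails we obtain only a pair of density $1-p$ in one color. That is too weak to carry the edges of an ordered graph with many vertices.

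We therefore use about $\log^*m$ spreadness conditions, one for each range of degrees. The $j$-th condition concerns sets of relative size $2^{-2^{O(j)}\sqrt m}$, and it asks only for density about $1/\Lambda_j$. When it holds, it takes care of the vertices in the $j$-th range of degrees. When it fails, it yields a pair so nearly monochromatic that it can carry all edges between the vertices still to be embedded. As in \cite{KL25}, we accept a smaller pair only in exchange for a larger change in density. Our proofs are self-contained.

\paragraph{An Open Question.}
It remains open whether $r_<(H)\le2^{O(\sqrt m)}$. Our proof loses a constant factor in the exponent for each range of degrees, and nothing else. The reason is that the $j$-th spreadness condition must hold on sets as small as those in which the vertices of higher degree end up. Can the vertices of low degree be embedded across a pair of density $0.99$, in the prescribed order, with no spreadness assumption on that pair? A sufficiently robust statement of this kind might remove the remaining factor.

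\section{Preliminaries}\label{sec:prelim}

For subsets $X,Y$ of an ordered set, $X<Y$ means that every element of $X$ precedes every element of $Y$. For disjoint nonempty subsets of a colored set, $d_i(X,Y)$ is the fraction of pairs in $X\times Y$ that have color $i$. An \emph{$i$-neighbor} of $x$ is an element joined to $x$ in color $i$. We use the elementary inequalities
\begin{equation}\label{eq:elementary}
\log x\le2(x-1)\quad(x\ge1),\qquad\qquad 1-p\ge4^{-p}\quad(0\le p\le1/2).
\end{equation}

Fix ordered graphs $H_1,H_2$ on disjoint vertex sets, and a weight $\omega(v)\ge\max\{1,\deg v\}$ for each of their vertices. Degrees always refer to the whole graph $H_i$. We call $A\subseteq V(H_i)$ \emph{$w$-embeddable in $U$} if the induced ordered graph $H_i[A]$ is $w$-embeddable in $U$ in color $i$. The empty set is always $w$-embeddable.

This property is preserved when $U$ grows or $w$ shrinks. Also, Builder may forbid elements of her own choosing. She adds them to Blocker's set before consulting her strategy, which is legitimate as long as the union has size at most $w$.

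\subsection{Loads of Vertex Sets}

For $A=\{a_1<\dots<a_r\}\subseteq V(H_i)$, define its \emph{load} by
\[
\ell(A):=\omega(a_1)+\dots+\omega(a_{r-1}).
\]
Thus $\ell(A)=0$ when $|A|\le1$. Leaving out the last vertex lets us halve the load exactly.

\begin{prop}\label{prop:load}
Let $A\subseteq V(H_i)$.
\begin{enumerate}
\item If $B\subseteq A$, then $\ell(B)\le\ell(A)$.
\item If all vertices of $A$ have weight at least $\tau>0$, then $|A|\le1+\ell(A)/\tau$.
\item If $|A|\ge2$, then $A$ has a partition into nonempty sets $A'<A''$, each of load at most $\ell(A)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
A vertex of $B$ that is not last in $B$ is not last in $A$, which gives the first item. The second is immediate. For the third, take the largest $h\in\{1,\dots,r-1\}$ with $\sum_{j<h}\omega(a_j)\le\ell(A)/2$, and let $A'=\{a_1,\dots,a_h\}$. If $h=r-1$, then $A''$ is a single vertex and has load $0$. Otherwise $\sum_{j\le h}\omega(a_j)>\ell(A)/2$, and so $\ell(A'')<\ell(A)/2$.
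\end{proof}

\subsection{Robust Embeddings of Small Vertex Sets}

The argument of Erd\H{o}s and Szekeres \cite{ES35} extends to the embedding game.

\begin{lemma}\label{lem:ES}
Let $A_i\subseteq V(H_i)$ have size $a_i$ for $i=1,2$, and let $w\ge1$. If $|U|\ge3\binom{a_1+a_2}{a_1}w$, then $A_1$ or $A_2$ is $w$-embeddable in $U$.
\end{lemma}

\begin{proof}
Put $Q(a_1,a_2):=3\binom{a_1+a_2}{a_1}-3$. We show by induction on $a_1+a_2$ that $|U|\ge Q(a_1,a_2)w$ suffices. This is trivial if some $a_i$ is $0$. Otherwise
\[
Q(a_1,a_2)=Q(a_1-1,a_2)+Q(a_1,a_2-1)+3.
\]
Let $X$ consist of the first $\lfloor2w\rfloor+1\le3w$ elements of $U$, and let $Y=U\setminus X$. Every $x\in X$ has at least $Q(a_1-1,a_2)w$ neighbors of color $1$ in $Y$, or at least $Q(a_1,a_2-1)w$ neighbors of color $2$ in $Y$. Since $|X|>2w$, one alternative holds for more than $w$ elements. By symmetry, suppose it is the first.

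For each such $x$, apply the induction hypothesis to $A_1\setminus\{\min A_1\}$ and $A_2$, inside the set of $1$-neighbors of $x$ in $Y$. If $A_2$ is $w$-embeddable for some $x$, we are done. Otherwise Builder places $\min A_1$ at one of these elements that is not blocked, and finishes among its $1$-neighbors in $Y$.
\end{proof}

\section{Spread Colorings and Nearly Monochromatic Pairs}\label{sec:spread}

This section treats the two sides of the dichotomy.

\subsection{Proof Overview}

Say that passing to a subset of relative size $2^{-c}$ has \emph{cost} $c$. We would like the total cost to be close to $\sqrt m$.

\paragraph*{Review of earlier arguments.}
The greedy method \cite{GRR00,CFLS17} tries to embed $H$ in one color. If this fails, it finds a pair of density $1-p$ in the other color, at a cost of roughly $\sqrt m\log(1/p)$. To finish in the other color, it takes $p$ polynomially small and repeats for $O(\log m)$ rounds. The total cost is $\sqrt m\log^2m$.

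Sudakov \cite{Sud11} makes the rounds cheaper by first placing the vertices of high degree on a monochromatic clique. He then works inside the common neighborhood of that clique, and iterates with rapidly growing degree thresholds. In the ordered setting the clique must also interleave with the other vertices. The \emph{skeletons} of \cite{BMSW24} achieve this. However, the interleaving is lost when one passes to a subset, so the structure has to be found again in later rounds.

\paragraph*{Our improvement.}
We also pay again after each round, but we make the price decrease geometrically. We keep one embedding problem for each color, with loads at most $s_1^2$ and $s_2^2$, and we use the potential
\[
g=\sqrt{s_1s_2}.
\]
A nearly monochromatic pair lets us cut the problem of that color into two intervals of half the load, one for each side of the pair. This multiplies $g$ by $2^{-1/4}$, \emph{whichever color the pair has}. Hence, if each round costs a fixed multiple of the current potential, then so does the whole process. Splitting the target graph across such a pair is an idea of Conlon, Fox and Sudakov \cite{CFS12}, who used it for unordered graphs of bounded degree.

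Suppose for simplicity that $s_1=s_2=s$ and that all weights are at least $s/\Lambda$. Then there are about $\Lambda s$ vertices. Sifting can join the two halves completely across a pair of density $1-p$, at cost about $p\Lambda s$. So we take $p\approx1/\Lambda$. If there is no such pair, the coloring is spread. In that case vertices of degree below $s/\log\Lambda$ can be added greedily at the end, at cost $O(s)$, and we may set them aside. This replaces $\Lambda$ by $\log\Lambda$, which can happen only $\log^*\Lambda$ times.

\paragraph*{Organization of the section.}
Section~\ref{sec:extension} adds vertices of low degree in a spread coloring. Section~\ref{sec:sifting} joins two halves across a nearly monochromatic pair. Both lemmas turn winning strategies into winning strategies, so they can be composed in any order.

\subsection{Spreadness of Colorings}\label{sec:extension}

\begin{definition}
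Let $z\ge1$ and $0<p\le1$. A colored set $U$ is \emph{$(z,p)$-spread} if $d_1(X,Y)\ge p$ and $d_2(X,Y)\ge p$ for all subsets $X<Y$ of $U$ with $|X|,|Y|\ge z$.
\end{definition}

The next lemma is a form of the greedy embedding of \cite{GRR00,CFLS17}. The difference is that the vertices of high degree are placed by an arbitrary winning strategy. We do not know in advance which gaps this strategy will leave, so we protect all possible locations at once.

\begin{lemma}\label{lem:extension}
Let $U$ be a $(z,p)$-spread colored set of size $N$. Let $B\subseteq A\subseteq V(H_i)$ with $1\le|A|\le n$, where $n$ is an integer, and suppose that every vertex of $A\setminus B$ has degree at most $\Delta$, where $\Delta\ge0$. If $B$ is $W$-embeddable in $U$ for some $W\le N$, and
\begin{equation}\label{eq:ext}
z\le\frac{p^{\Delta}W^2}{256\,n^3N},
\end{equation}
then $A$ is $z$-embeddable in $U$.
\end{lemma}

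\begin{proof}
Identify $U$ with $[N]$. By \eqref{eq:ext} we have $W\ge256n^3z$. Put $b:=\lfloor W/(16n^2)\rfloor$. Then $b\ge W/(32n^2)$, and \eqref{eq:ext} gives
\begin{equation}\label{eq:listsize}
p^\Delta b\ge8nz.
\end{equation}
Cut $U$, from the left, into consecutive \emph{cells} of $b$ elements, ignoring any remainder.

For an unplaced vertex $v\in A\setminus B$ and a cell $I$, define the \emph{list} $L(v,I)$ as follows. It consists of the elements of $I$ that are $i$-neighbors of $\phi(u)$ for every placed neighbor $u$ of $v$ with $\phi(u)\notin I$. Builder will maintain
\begin{equation}\label{eq:invariant}
|L(v,I)|\ge p^{\,j(v)}b,
\end{equation}
where $j(v)$ is the number of placed neighbors of $v$. By \eqref{eq:listsize}, such a list has size at least $8nz$.

Call $y\notin I$ \emph{exceptional} for a list $L\subseteq I$ if $y$ has fewer than $p|L|$ neighbors of color $i$ in $L$. If $|L|\ge z$, then spreadness leaves fewer than $z$ exceptional elements on each side of $I$. Placing a vertex at an element that is not exceptional for $L(v,I)$ preserves \eqref{eq:invariant} for that list.

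\emph{Step 1: placing $B$.} Builder follows her strategy for $B$. In each round she forbids the following elements.
\begin{itemize}
\item The elements named by Blocker. There are at most $z\le W/256$ of them.
\item The elements that are exceptional for some list. There are at most $nN/b$ lists, so by \eqref{eq:ext} there are at most $2znN/b\le64n^3zN/W\le W/4$ such elements.
\item The elements within distance $(n+1)b$ of $0$, of $N+1$, or of an earlier image. There are at most $2n(n+1)b+n\le5n^2b\le5W/16$ of them.
\end{itemize}
The total is less than $W$. So she obtains an embedding of $B$ for which \eqref{eq:invariant} holds for all lists.

The images of $B$ cut the rest of $U$ into gaps, each with at least $(n+1)b$ elements. This is also true if $B$ is empty, since $N\ge W\ge16n^2b$. Thus every gap contains at least $n$ cells.

\emph{Step 2: placing $A\setminus B$.} Assign to each $v\in A\setminus B$ its own cell $I_v$, in the gap dictated by the order of $A$, so that the cells respect the order of the vertices. From now on Builder maintains \eqref{eq:invariant} only for the lists $L(v,I_v)$.

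She names the remaining vertices in any order. She places $v$ at an element of $L(v,I_v)$ that is neither blocked nor exceptional for the list $L(v',I_{v'})$ of another unplaced vertex. At most $z+2z(n-1)<8nz$ elements are excluded, so this is possible. No earlier image lies in $I_v$, so the image of $v$ is an $i$-neighbor of the images of all its placed neighbors. The final map is therefore an increasing embedding of $H_i[A]$ in color $i$.
\end{proof}

\subsection{Sifting in a Nearly Monochromatic Pair}\label{sec:sifting}

We now use sifting, also known as dependent random choice \cite{FS11}. It produces a large set in which very few tuples have a small common neighborhood. We then avoid these tuples one coordinate at a time, using a counting device of Fox and Sudakov \cite{FS09}.

\begin{lemma}\label{lem:sifting}
Let $U$ be a colored set of size $N$, and let $X<Y$ be nonempty subsets with $d_i(X,Y)\ge1-p$, where $0\le p<1$. Let $A'<A''$ be subsets of $V(H_i)$ with $r:=|A'|\ge1$. Let $t\ge1$ be an integer, and let $w\ge1$ and $\theta>0$ satisfy
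\begin{equation}\label{eq:sift}
\max\left\{\theta,\ \theta^t(N/w)^r\right\}\le\tfrac12(1-p)^t.
\end{equation}
Suppose that
\begin{itemize}
\item $A'$ is $2w$-embeddable in every $X'\subseteq X$ with $|X'|\ge\theta|X|$, and
\item $A''$ is $w$-embeddable in every $Y'\subseteq Y$ with $|Y'|\ge\theta|Y|$.
\end{itemize}
Then $A'\cup A''$ is $w$-embeddable in $U$.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_t\in Y$ independently and uniformly, and let $X'$ be the set of their common $i$-neighbors in $X$. By convexity, $\E|X'|\ge(1-p)^t|X|$.

Let $\mathcal B$ be the set of tuples in $(X')^r$ that have fewer than $\theta|Y|$ common $i$-neighbors in $Y$. A tuple in $X^r$ with so few common $i$-neighbors lies in $(X')^r$ with probability at most $\theta^t$. Hence $\E|\mathcal B|\le\theta^tN^r$, and \eqref{eq:sift} gives
\[
\E\left[\frac{|X'|}{|X|}-\frac{|\mathcal B|}{w^r}\right]\ge\tfrac12(1-p)^t\ge\theta.
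\]
Fix an outcome for which the expression in brackets is at least $\theta$. Then $|X'|\ge\theta|X|$ and $|\mathcal B|<w^r$.

Call a sequence $(x_1,\dots,x_j)$ \emph{safe} if fewer than $w^{r-j}$ tuples of $\mathcal B$ begin with it. The empty sequence is safe. A safe sequence of length $j<r$ has fewer than $w$ unsafe extensions by one element, since each of them accounts for at least $w^{r-j-1}$ tuples. A safe sequence of length $r$ is not in $\mathcal B$.

Builder first places $A'$ in $X'$. She records the images in the order in which she chooses them. In each round she forbids Blocker's set, together with the elements that would make this sequence unsafe. These are at most $2w$ elements, so she succeeds, and the final sequence is safe.

The set $Y'$ of common $i$-neighbors of these images in $Y$ therefore has size at least $\theta|Y|$. She now places $A''$ in $Y'$. Since $X'<Y'$, the combined map is increasing. Every pair between the images of $A'$ and $A''$ has color $i$.
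\end{proof}

\section{Proof of the Robust Ramsey Theorem}

Theorem~\ref{thm:robust} will follow from a weighted version that is suited to induction. Put $C_j:=32^{j+1}$.

\begin{theorem}\label{thm:weighted}
Let $j\ge0$ be an integer and $s_1,s_2>0$ be real numbers. Write $s:=\min\{s_1,s_2\}$ and $g:=\sqrt{s_1s_2}$. For $i=1,2$, let $A_i\subseteq V(H_i)$ satisfy
\[
\ell(A_i)\le s_i^2\qquad\text{and}\qquad\omega(v)\ge s/\Lambda_j\ \text{ for all }v\in A_i.
\]
If $U$ is a colored set of size $N\ge2^{C_jg}$, then $A_1$ or $A_2$ is $(2^{-C_jg}N)$-embeddable in $U$.
\end{theorem}

\paragraph*{Deducing Theorem~\ref{thm:robust}.}
For $v\in V(H_i)$, set $\omega(v):=\deg v+2m_i/n_i$. This is at least $\max\{1,\deg v\}$ because $m_i\ge n_i/2$. The total weight of $H_i$ is $4m_i$, so we may take $A_i=V(H_i)$ and $s_i=2\sqrt{m_i}$. With $j=\log^*\kappa$, every $v\in V(H_i)$ satisfies
\[
\omega(v)\ge\frac{2m_i}{n_i}\ge\frac{s_i}{\kappa}\ge\frac{s}{\Lambda_j}.
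\]
Finally, $C_jg=64\cdot32^j(m_1m_2)^{1/4}=\log R$. \qed

\subsection{Proof of Theorem~\ref{thm:weighted}}

We use induction on $j$, and for fixed $j$ we use induction on $|A_1|+|A_2|$. Write $w:=2^{-C_jg}N$, so that $1\le w<N$.

If $|A_i|\le1$ for some $i$, then $A_i$ is $w$-embeddable because $w<N$. So assume that $|A_1|,|A_2|\ge2$. Both loads are then at least $1$, and hence $g\ge s\ge1$. Put
\[
\rho:=g/s\ge1,\qquad n:=\max\{|A_1|,|A_2|\}.
\]
Note that $\max\{s_1,s_2\}=s\rho^2\le g^2$. Apply the second item of Proposition~\ref{prop:load}, first with $\tau=s/\Lambda_j$ and then with $\tau=1$. This gives
\begin{equation}\label{eq:n}
n\le2\Lambda_js\rho^4=2\Lambda_j\rho^3g\qquad\text{and}\qquad n\le2g^4.
\end{equation}

\paragraph*{The base case.}
Let $j=0$, and suppose without loss of generality that $s_1=s$. Then $a_1:=|A_1|\le1+s\le2s$. By \eqref{eq:n}, $a_2:=|A_2|$ satisfies $a_1+a_2\le u:=4s\rho^4$. The function $x\mapsto(eu/x)^x$ is increasing on $(0,u]$. Using \eqref{eq:elementary}, we get
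\[
\binom{a_1+a_2}{a_1}\le\left(\frac{eu}{a_1}\right)^{a_1}\le(2e\rho^4)^{2s}\le2^{2s(3+8(\rho-1))}\le2^{16g}.
\]
Since $N=2^{32g}w\ge3\cdot2^{16g}w$, Lemma~\ref{lem:ES} finishes this case.

\paragraph*{Choosing the scale.}
Now let $j\ge1$. Define
\[
p:=\frac1{32\Lambda_j\rho^3},\qquad k:=2C_{j-1}+29,\qquad z:=2^{-kg}N.
\]
Since $k\le C_j$, we have $z\ge w\ge1$. We distinguish two cases, according to whether $U$ is $(z,p)$-spread.

\paragraph*{The coloring is spread.}
Let $\Delta:=s/\Lambda_{j-1}$, and let $B_i$ be the set of vertices of $A_i$ with weight at least $\Delta$. By Proposition~\ref{prop:load}, $\ell(B_i)\le s_i^2$. The theorem for $j-1$ therefore gives an $i$ such that $B_i$ is $W$-embeddable in $U$, where $W:=2^{-C_{j-1}g}N$.

Every vertex of $A_i\setminus B_i$ has degree less than $\Delta$. Since $\log\Lambda_j=\Lambda_{j-1}\ge1$, \eqref{eq:elementary} gives
\[
\Delta\log(1/p)=\frac{s}{\Lambda_{j-1}}\left(5+\Lambda_{j-1}+3\log\rho\right)\le s(6+3\log\rho)\le6s\rho=6g.
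\]
By \eqref{eq:n}, we also have $256n^3\le2^{11}g^{12}\le2^{23g}$. Therefore
\[
\frac{p^\Delta W^2}{256n^3N}\ge2^{-(6+2C_{j-1}+23)g}N=z.
\]
By Lemma~\ref{lem:extension}, $A_i$ is $z$-embeddable in $U$, and hence $w$-embeddable.

\paragraph*{The coloring is not spread: halving the load.}
In this case there are sets $X<Y$ with $|X|,|Y|\ge z$, and a color $i$, such that $d_i(X,Y)\ge1-p$. By Proposition~\ref{prop:load}, we can partition $A_i$ into nonempty sets $A'<A''$, each of load at most $s_i^2/2$.

Both pairs $(A',A_{3-i})$ and $(A'',A_{3-i})$ satisfy the hypotheses of the theorem, with the same $j$ and with $s_i$ replaced by $s_i/\sqrt2$. Indeed, this replacement does not increase $s$, so the condition on the weights still holds. The new potential is
\[
g'=2^{-1/4}g\le\tfrac{27}{32}g.
\]
Set $\theta:=2^{-(C_j/16+1)g}$. Since $C_j=32C_{j-1}$ and $C_{j-1}\ge32$, we have
\[
\tfrac{27}{32}C_j+\left(\tfrac1{16}C_j+1\right)+k=31C_{j-1}+30\le C_j-1.
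\]
In other words, the drop in the potential pays both for passing to the pair and for sifting. Every $V\subseteq U$ with $|V|\ge\theta z$ thus satisfies
\[
2^{-C_jg'}|V|\ge2^{-(C_j-1)g}N\ge2w.
\]
In particular $|V|\ge2^{C_jg'}$. Each of our two pairs has fewer vertices than $(A_1,A_2)$, so the induction hypothesis applies to it inside $V$.

If $A_{3-i}$ is $2w$-embeddable in some such $V$, we are done. We may therefore assume that $A'$ and $A''$ are both $2w$-embeddable in every $V\subseteq U$ with $|V|\ge\theta z$.

\paragraph*{The coloring is not spread: joining the halves.}
We apply Lemma~\ref{lem:sifting} with $r=|A'|$ and $t=16r$. Its two embedding hypotheses hold by the assumption just made, as $|X|,|Y|\ge z$. It remains to check \eqref{eq:sift}.

By \eqref{eq:n} and the choice of $p$, we have $pt\le16pn\le g$. So \eqref{eq:elementary} gives
\[
\tfrac12(1-p)^t\ge2^{-2g-1}\ge2^{-3g}.
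\]
On the other side, $\theta\le2^{-3g}$, and
\[
\theta^t(N/w)^r=2^{-(C_j+16)gr}\cdot2^{C_jgr}=2^{-16gr}\le2^{-3g}.
\]
Hence \eqref{eq:sift} holds, and $A_i=A'\cup A''$ is $w$-embeddable in $U$. This completes the induction. \qed

\section{Upper Bound for Ordered Ramsey Numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be as in Theorem~\ref{thm:robust}, and color the pairs of $[N]$, where $N=\lceil R\rceil$. Builder wins the embedding game for some $H_i$. Letting Blocker always name the empty set, we obtain an order-preserving copy of $H_i$ in color $i$. Thus
\[
\log r_<(H_1,H_2)\le\log R+1\le65\cdot32^{\log^*\kappa}(m_1m_2)^{1/4},
\]
which is the second statement.

For the first, let $H_1$ and $H_2$ be copies of $H$. Since $H$ has no isolated vertices, it has at most $2m$ vertices. So the second statement applies with $\kappa\le2\sqrt m\le2^m$, and $\log^*\kappa\le\log^*m+1$. We conclude that
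\[
\log r_<(H)\le65\cdot32^{\log^*m+1}\sqrt m\le32^{\log^*m+3}\sqrt m.\qedhere
\]
\end{proof}

\end{document}
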